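\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sset}{\mathrm{sSet}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wX}{\widetilde{X}}

\title[Proper models with all objects cofibrant]{Presentably symmetric monoidal $\infty$-categories have proper models in which every object is cofibrant}
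\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nikolaus and Sagave represented every presentably symmetric monoidal $\infty$-category by a simplicial, combinatorial and left proper symmetric monoidal model category. We show that the model can be chosen to be right proper as well and to have only cofibrant objects, and we extend this to functors. One cannot always make the objects fibrant instead: in one example, no symmetric monoidal model has a fibrant initial object. In the pointed case, however, there is always a proper model in which every object is fibrant.
\end{abstract}
\maketitle

\section{Introduction}
The $\infty$-category underlying a combinatorial symmetric monoidal model category is \emph{presentably symmetric monoidal}: it is presentable, and its tensor product commutes with colimits in each variable. Nikolaus and Sagave proved the converse, with a model that is simplicial and left proper \cite[Theorem 1.1]{NS}. Arakawa gave a second proof, which produces a cofibrant unit \cite[Theorem 3.1]{Ara25}. He then showed that the two notions have equivalent homotopy theories \cite{Ara26}, as Pavlov had conjectured \cite{Pav}. So models exist and are essentially unique, and it remains to find out how well behaved they can be made. Muro \cite{Mur} and Bay{\i}nd{\i}r--Chorny \cite{BC} have results of this kind about the unit and about operad algebras.

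The models of \cite{NS} and \cite{Ara25} have two defects. Their objects need not be cofibrant, so the tensor product has to be derived. They are also left Bousfield localizations, and localization usually destroys right properness. If one ignores the monoidal structure, each defect has a remedy. Ching--Riehl \cite{CR} make all objects cofibrant, and Nikolaus \cite{Nik} makes all objects fibrant; see also Bourke--Henry \cite{BH}. These constructions do not supply a symmetric monoidal structure, and passing to one of them can lose what the other one gains. We remove both defects at once and keep the tensor product.

\begin{theorem}\label{thm:main}
Every presentably symmetric monoidal $\infty$-category $\cC$ is represented by a simplicial, combinatorial symmetric monoidal model category which is left and right proper and in which every object is cofibrant.
\end{theorem}

Theorem~\ref{thm:functor} gives the corresponding statement for symmetric monoidal left adjoints. It is natural to ask whether right properness can be strengthened to the fibrancy of all objects. The answer is negative, even if every other requirement is dropped. The obstruction disappears for pointed, and in particular for stable, $\infty$-categories.

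\begin{theorem}\label{thm:fibrant}
\begin{enumerate}[(i)]
\item There is a presentably symmetric monoidal $\infty$-category which is not represented by any symmetric monoidal model category whose initial object is fibrant.
\item Every pointed presentably symmetric monoidal $\infty$-category is represented by a simplicial, combinatorial, left and right proper symmetric monoidal model category in which every object is fibrant.
\end{enumerate}
\end{theorem}

Part (ii) provides for every pointed $\cC$ a feature that the $S$-modules of \cite{EKMM} provide for spectra. It cannot be combined with Theorem~\ref{thm:main}, by an argument going back to Lewis \cite{Lew}. If the unit is cofibrant and fibrant, then its derived endomorphism space is a commutative simplicial monoid. The identity component is then a product of Eilenberg--Mac~Lane spaces, which is false for the sphere spectrum. We do not determine which unpointed $\cC$ have models with only fibrant objects. We also make no claim about strictly commutative monoids in our models, for which see \cite[Theorem 2.5]{NS}.

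The proof of Theorem~\ref{thm:main} has three steps. First we represent $\cC$ by right modules over an operad. Their Day convolution is levelwise a sum of products, so the monomorphisms can serve as cofibrations. Next, following the idea of \cite{Nik}, we equip objects with chosen fillers against trivial cofibrations. To retain a tensor product we make the fillers commute with each other, as in Kock's theory of commutative monads \cite{Koc}. The main technical point is that these relations do not change the homotopy type. Finally we pass to algebras that lie over a free weakly terminal algebra and under a free, nonempty, weakly initial algebra. The first condition makes every object cofibrant, and the second gives right properness.

\subsection{Applications}
In the model $\cM$ of Theorem~\ref{thm:main} the tensor product preserves all weak equivalences, and the monoid axiom holds automatically. By properness, the categories over and under an arbitrary object of $\cM$ represent the corresponding slices of $\cC$. This applies, for instance, to $\infty$-operads with the Boardman--Vogt tensor product \cite[Section 2.2.5]{HA}.

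Rezk asked whether every reasonable homotopy theory has a proper model, and proved this for simplicial algebras \cite{Rez}. For presentable homotopy theories we obtain an answer with an additional property.

\begin{corollary}\label{cor:plain}
Every presentable $\infty$-category is represented by a simplicial, combinatorial, left and right proper model category in which every object is cofibrant.
\end{corollary}

\subsection{Organization}
Section~\ref{sec:reduction} constructs the category of right modules and reduces Theorem~\ref{thm:main} to a statement about it. Section~\ref{sec:algebras} studies algebras with commuting fillers. In Section~\ref{sec:model} we build the proper model and treat functors. Section~\ref{sec:fibrant} contains the proof of Theorem~\ref{thm:fibrant}.

\subsection{Conventions}
Symmetric monoidal model categories are those of \cite[Definition 4.2.6]{Hov}. Such a category $\cK$ \emph{represents} the symmetric monoidal $\infty$-category $\cK_\infty$ obtained by inverting the weak equivalences in the full subcategory of cofibrant objects and the unit. In all our models the simplicial structure comes from a strong symmetric monoidal left adjoint out of $\sset$.

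\section{Reduction to right modules over an operad}\label{sec:reduction}
Fix a presentably symmetric monoidal $\infty$-category $\cC$. We write $\cP(\cA)$ for the presheaves of spaces on a small symmetric monoidal $\infty$-category $\cA$, with the Day convolution \cite[Corollary 4.8.1.12]{HA}. A \emph{symmetric monoidal localization} is a symmetric monoidal left adjoint with a fully faithful right adjoint. We use the following known results.
\begin{enumerate}[(R1)]
\item There is a symmetric monoidal localization $\cP(\cA)\to\cC$ for some small $\cA$ \cite[Proposition 2.2]{NS}.
\item Let $\cK$ be a simplicial, combinatorial, left proper symmetric monoidal model category whose generating cofibrations have cofibrant domains. Let $\cK_\infty\to\cC$ be a symmetric monoidal localization. Then the left Bousfield localization of $\cK$ at the maps inverted in $\cC$ exists, has the same properties, and represents $\cC$ \cite[Proposition 2.3]{NS}.
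\item Every small symmetric monoidal $\infty$-category is obtained from a small permutative category by inverting a class of morphisms that is closed under tensor products \cite[Theorem 2.2]{Ara25}.
\end{enumerate}

\begin{lemma}\label{lem:D}
There is a symmetric monoidal localization $\cP(\cD)\to\cC$, where $\cD$ is a small permutative category whose unit $e$ has only one endomorphism.
\end{lemma}
\begin{proof}
Restriction of presheaves along a functor that universally inverts a class of morphisms is fully faithful. So (R1) and (R3) give a symmetric monoidal localization $\cP(\cD_0)\to\cC$ with $\cD_0$ permutative. Form $\cD$ by adjoining a new unit $e$, with $\cD(e,e)=\{\id\}$, $\cD(e,c)=\cD_0(1,c)$ and $\cD(c,e)=\emptyset$ for $c\in\cD_0$. The symmetric monoidal functor $\cD\to\cD_0$ sending $e$ to $1$ is left adjoint to the inclusion. Hence $\cP(\cD)\to\cP(\cD_0)$ is a symmetric monoidal localization.
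\end{proof}

We define a coloured operad. Its colours are the pairs $(c,w)$ with $c\in\cD$ and an integer $w\geq1$, called the \emph{weight}, together with one further colour $z$ of weight $1$. The only operation that involves $z$ is its identity. The set of operations from $(c_s,w_s)_{s\in S}$ to $(c,w)$ is $\cD(\bigotimes_s c_s,c)$ if $\sum_s w_s\leq w$ and is empty otherwise, except that there are no nullary operations when $w=1$. Composition is that of $\cD$.

Let $\cE$ be the symmetric monoidal envelope of this operad. Its objects are finite coloured sets. A morphism $S\to T$ is a map of sets together with an operation from the fibre over $t$ to $t$ for every $t\in T$. The tensor product is the disjoint union. The weight of $S$ is the sum of the weights of its elements. If there is a morphism $S\to T$, then the weight of $S$ is at most that of $T$.

Let $\cQ$ be the category of simplicial presheaves on $\cE$, that is, of right modules over the operad. We write $y$ for the Yoneda embedding, $\one=y(\emptyset)$ for the unit of the Day convolution, $[-,-]$ for the internal hom, and $*$ for the terminal object. A morphism $S\to T_1\sqcup T_2$ is a decomposition $S=S_1\sqcup S_2$ together with morphisms $S_i\to T_i$. This gives the standard formula
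\begin{equation}\label{eq:day}
(X\otimes Y)(S)=\coprod_{S=S_1\sqcup S_2}X(S_1)\times Y(S_2).
\end{equation}
We single out the objects
\[
m=y(e,1),\qquad V=y(e,2),\qquad I\subseteq *,
\]
where $I(S)$ is a point if $z$ occurs in $S$ and is empty otherwise. We have $m(\emptyset)=\emptyset$. The identity of $e$ gives maps $\one\to V\leftarrow m$. The first is a monomorphism, and it is a bijection at $S=\emptyset$ by Lemma~\ref{lem:D}.

\begin{proposition}\label{prop:Q}
The category $\cQ$ has a simplicial, combinatorial symmetric monoidal model structure that represents $\cC$ and whose cofibrations are the monomorphisms. All levelwise weak equivalences are weak equivalences, and so are $\one\to V$, $m\to V$ and $\emptyset\to I$.
\end{proposition}
\begin{proof}
By \eqref{eq:day}, a pushout product in $\cQ$ is levelwise a sum of pushout products in $\sset$. So the injective model structure is symmetric monoidal. It represents $\cP(\cE)$, by \cite[Proposition 4.2.4.4]{HTT} and the universal property of the Day convolution applied to $y$.

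Let $\cE_0\subseteq\cE$ consist of the sets in which $z$ does not occur. There are no morphisms between $\cE_0$ and its complement. Thus the restriction $\cP(\cE)\to\cP(\cE_0)$ is the projection to a factor, and it is symmetric monoidal by \eqref{eq:day}.

Let $\pi\colon\cE_0\to\cD$ be the symmetric monoidal functor $S\mapsto\bigotimes_s c_s$. The singletons of weight at least $2$ span a full subcategory $\cD\times\mathbb N_{\geq2}$ of $\cE_0$. It is reflective, with reflector $S\mapsto(\pi S,\max(2,\sum w_s))$. The projection $\cD\times\mathbb N_{\geq2}\to\cD$ has the fully faithful left adjoint $c\mapsto(c,2)$. Hence restriction along $\pi$ is fully faithful. We obtain symmetric monoidal localizations
\[
\cP(\cE)\to\cP(\cE_0)\to\cP(\cD)\to\cC,
\]
and we apply (R2). The first functor inverts $\emptyset\to I$, and the second inverts the two maps to $V$.
\end{proof}

From now on $\cQ$ carries this model structure. The rest of the proof of the main theorem is contained in the next statement, which we establish in Section~\ref{sec:model}.

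\begin{proposition}\label{prop:key}
There is a strong symmetric monoidal left Quillen equivalence $\Phi\colon\cQ\to\cM$, where $\cM$ is a combinatorial, left and right proper symmetric monoidal model category in which every object is cofibrant.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:Q} and~\ref{prop:key}, $\cM$ represents $\cC$. The strong symmetric monoidal left Quillen functor $\sset\to\cQ\to\cM$ makes it simplicial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
Give a presentable $\infty$-category $\cC'$ the zero multiplication and adjoin a unit \cite[Section 5.4.4]{HA}. This makes $\cS\times\cC'$ presentably symmetric monoidal, where $\cS$ denotes spaces. Let $\cM$ be a model as in Theorem~\ref{thm:main}, and let $X$ represent $(\emptyset,*)$. Then $\cM/X$ has the required properties and represents $(\cS\times\cC')_{/(\emptyset,*)}\simeq\cC'$.
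\end{proof}

\section{Algebras with commuting fillers}\label{sec:algebras}
In this section $J$ is a set of trivial cofibrations $j\colon A_j\to B_j$ in $\cQ$ such that
\begin{equation}\label{eq:J}
A_j\neq\emptyset\qquad\text{and}\qquad A_j(\emptyset)=B_j(\emptyset).
\end{equation}

\subsection{Elements and points}
An \emph{element} of $X\in\cQ$ is a simplex $x\in X(S)_n$, and $S$ is its \emph{support}. Its \emph{restrictions} are the elements $\varphi^*x$, for morphisms $\varphi$ of $\cE\times\Delta$ with target $(S,[n])$.

An element $f\in[Z,X](S)_n$ is the same as a map $Z\times\Delta^n\to X(-\sqcup S)$. We call an element $p=(a,\theta)$ of $Z\times\Delta^n$ a \emph{point} of $Z$, and $f(p)$ a \emph{value} of $f$. The point is \emph{dominant} if $\theta\colon[r]\to[n]$ is surjective. We abbreviate $f(a,\id)$ to $f(a)$.

\begin{lemma}\label{lem:dense}
Every point is a restriction of a dominant point. A family of values at the dominant points that is compatible with all restrictions between dominant points extends uniquely to a map on $Z\times\Delta^n$.
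\end{lemma}
\begin{proof}
The maximal simplices of $\Delta^r\times\Delta^n$ are dominant. This gives the first claim, and uniqueness follows. By uniqueness an extension is automatically natural, so it suffices to prove existence for a simplicial set $\Delta^r$ in place of $Z$. The maximal simplices containing a given simplex are the monotone lattice paths through its vertices. Any two of them are connected by a sequence of such paths in which consecutive members differ at one corner. Consecutive members meet in a dominant face. So all these maximal simplices prescribe the same value on the given simplex.
\end{proof}

\subsection{Cancellative algebras}
Suppose that $X\in\cQ$ is equipped with sections $s_j\colon[A_j,X]\to[B_j,X]$ of the restriction maps, for all $j\in J$. Each $[Z,X]$ inherits such sections through $[A_j,[Z,X]]\cong[Z,[A_j,X]]$. A \emph{homomorphism} is a map that commutes with all $s_j$. We call $X$ an \emph{algebra} if each $s_j$ is itself a homomorphism.

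A \emph{symbol} is an element $\beta$ of some $B_j$. It remembers $j$, and we write $A_\beta$, $B_\beta$, $s_\beta$ for $A_j$, $B_j$, $s_j$. It is \emph{generic} if it does not lie in $A_j$. By \eqref{eq:J}, generic symbols have nonempty support. For $f\in[A_\beta,X]$ of the same dimension as $\beta$ we put $\beta\cdot f=s_\beta(f)(\beta)$. The support of $\beta\cdot f$ is the disjoint union of the supports of $\beta$ and $f$. These operations define maps $B_j\otimes[A_j,X]\to X$, so that $\varphi^*(\beta\cdot f)=\varphi^*\beta\cdot\varphi^*f$. If $\beta$ is not generic, then $\beta\cdot f=f(\beta)$. The algebra axiom reads
\[
\beta\cdot(\gamma\cdot h)=\gamma\cdot(\beta\cdot h)\qquad\text{for }h\in[A_\beta\otimes A_\gamma,X].
\]
In $[Z,X]$ we have $(\beta\cdot f)(p)=\theta^*\beta\cdot f(p)$ at the point $p=(a,\theta)$. If $p$ is dominant, then $\theta^*$ is injective and preserves generic symbols, and we omit it from the notation.

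A \emph{decomposition} of $x$ is a pair $(\beta,f)$ with $\beta$ generic and $x=\beta\cdot f$. We say that $x$ has a \emph{clash} if it has two decompositions whose symbols are distinct and have intersecting supports.

\begin{definition}
An algebra is \emph{cancellative} if the following holds for all generic $\beta$ and $\gamma$.
\begin{enumerate}[(C1)]
\item If $\beta\cdot f=\beta\cdot g$, then $f=g$.
\item If $\beta\cdot f=\gamma\cdot g$ and the supports of $\beta$ and $\gamma$ are disjoint, then $f=\gamma\cdot h$ and $g=\beta\cdot h$ for some $h$.
\end{enumerate}
We write $\cN$ for the category of cancellative algebras and homomorphisms.
\end{definition}

These conditions are analogous to the flatness criterion for $\mathcal I$-spaces in \cite{SS}. The objects $\emptyset$ and $*$ of $\cQ$ are cancellative algebras.

\begin{proposition}\label{prop:monoidal}
The category $\cN$ is locally presentable and closed under the functors $[Z,-]$. It has a closed symmetric monoidal structure $\boxtimes$ such that the forgetful functor $\cN\to\cQ$ has a strong symmetric monoidal left adjoint $F$.
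\end{proposition}
\begin{proof}
Let $X\in\cN$. Condition (C1) for $[Z,X]$ can be checked at dominant points. It follows that the element $h$ in (C2) is unique in $X$. To prove (C2) for $[Z,X]$, find $h(p)$ at each dominant point $p$. These elements are compatible by uniqueness, and they glue by Lemma~\ref{lem:dense}.

Algebras are defined by operations and equations between accessible, limit preserving functors. Condition (C1) says that certain maps of sets are injective, and (C2) then says that certain squares are pullbacks. So the category of all algebras and its subcategory $\cN$ are locally presentable, with limits and sufficiently filtered colimits formed in $\cQ$ \cite[Chapter 2]{AR}. In particular $F$ exists.

Call a map $X_1\otimes\dots\otimes X_n\to Y$ in $\cQ$ between objects of $\cN$ \emph{multilinear} if each adjoint $X_i\to[\bigotimes_{l\neq i}X_l,Y]$ is a homomorphism. These maps form a symmetric multicategory. Let $\hom(X,Y)$ be the equalizer of the two maps
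\[
[X,Y]\rightrightarrows\textstyle\prod_j[B_j\otimes[A_j,X],Y]
\]
given by the operations of $X$ and of $Y$. Both are homomorphisms for the structures induced by $Y$, the second one by the algebra axiom. So $\hom(X,Y)\in\cN$. Multilinear maps $(X_1,\dots,X_n,X)\to Y$ correspond to multilinear maps $(X_1,\dots,X_n)\to\hom(X,Y)$.

The set of multilinear maps out of $(X_1,\dots,X_n)$ is an accessible, limit preserving functor of the target, and so it is corepresentable. By the correspondence just noted, the universal multilinear maps remain universal in the presence of further variables. They therefore define a closed symmetric monoidal structure. Finally, multilinear maps $(FZ_1,\dots,FZ_n)\to Y$ correspond by adjunction to maps $Z_1\otimes\dots\otimes Z_n\to Y$. Hence $F$ is strong symmetric monoidal.
\end{proof}

\subsection{Free extensions}
Let $X_0\in\cN$, and let $X_0\subseteq Y$ be a monomorphism in $\cQ$. Among all algebras, cancellative or not, let $X_0\langle Y\rangle$ be the universal one with a map from $Y$ that restricts to a homomorphism on $X_0$.

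For elements of an algebra we write $x'\prec x$ if some restriction of $x$ has a decomposition $(\gamma,g)$ such that $x'$ is a value of $g$. The following is our main technical result.

\begin{theorem}\label{thm:free}
Let $X=X_0\langle Y\rangle$.
\begin{enumerate}[(i)]
\item The algebra $X$ is cancellative, and $Y\to X$ is a monomorphism.
\item If $(\beta,f)$ is a decomposition of an element of $Y$, then $f\in[A_\beta,X_0]$.
\item No element of $X$ outside $X_0$ has a clash.
\item The map $Y\to X$ is a weak equivalence in $\cQ$.
\item If $X_0=\emptyset$, then $\prec$ is well-founded on $X$.
\end{enumerate}
\end{theorem}

By (i), $X_0\langle Y\rangle$ is the pushout of $X_0\leftarrow FX_0\to FY$ in $\cN$, and $FY=\emptyset\langle Y\rangle$.

\begin{proof}[Proof of (i)--(iii)]
Let $i\colon Y\to X$ be the canonical map. We construct an algebra $\wX$ over $X$ whose elements carry lists of decompositions, and we then use the universal property to find a section.

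\emph{Step 1: Labellings.} A \emph{labelling} of a map $u\colon Q\to X$ in $\cQ$ consists of a subobject of $Q$, whose elements are called \emph{old}, a lift $u_0$ of $u$ to $Y$ on this subobject, and a set $\Lambda(q)$ of decompositions of $u(q)$ for every element $q$. We require:
\begin{enumerate}[(L1)]
\item If $q$ is old, then $\Lambda(q)$ consists of all $(\beta,if)$ with $\beta$ generic, $f\in[A_\beta,X_0]$ and $\beta\cdot f=u_0(q)$.
\item If $q$ is not old, then distinct members of $\Lambda(q)$ have symbols with disjoint supports.
\item If $(\beta,f)\in\Lambda(q)$ and $\varphi^*\beta$ is generic, then $(\varphi^*\beta,\varphi^*f)\in\Lambda(\varphi^*q)$.
\end{enumerate}
These data are given elementwise and can be pulled back. So there is a universal labelled map $\wX\to X$, where $\wX(S)_n$ is the set of labelled maps $y(S)\times\Delta^n\to X$. The old elements of $\wX$ form a copy of $Y$, so that $X_0\subseteq Y\subseteq\wX$. A symbol occurs at most once in each $\Lambda(q)$, by (L2) or by (C1) for $X_0$.

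\emph{Step 2: Labels of families.} Let $\xi\in[Z,\wX]$ have image $\bar\xi\in[Z,X]$. Let $\Lambda(\xi)$ be the set of decompositions $(\gamma,h)$ of $\bar\xi$ such that $(\gamma,h(p))\in\Lambda(\xi(p))$ for all dominant $p$. For $Z=\one$ this agrees with the earlier notation by (L3). For $Z=Z'\otimes Z''$ the condition can be tested in two stages, at the dominant points of $Z'$ and then at those of $Z''$. We need four facts.
\begin{enumerate}[(a)]
\item A symbol occurs in $\Lambda(\xi)$ if and only if it occurs in $\Lambda(\xi(p))$ for all dominant $p$, and it then occurs once. Indeed, the elements $h(p)$ are unique and compatible by (L3), so they glue by Lemma~\ref{lem:dense}.
\item The sets $\Lambda(\xi)$ satisfy (L3). Indeed, every value of $\varphi^*\xi$ is a restriction of a value of $\xi$ at a dominant point, and (L3) applies to this restriction.
\item If $\xi\notin[Z,X_0]$, then distinct members of $\Lambda(\xi)$ have symbols with disjoint supports. To see this, choose a dominant $p$ with $\xi(p)\notin X_0$. Then $\Lambda(\xi(p))$ is empty or satisfies (L2).
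\item If $\xi\in[Z,X_0]$, then $\Lambda(\xi)$ consists of the pairs $(\gamma,ih)$, where $(\gamma,h)$ is a decomposition of $\xi$ in $[Z,X_0]$. This follows from (L1), (C1) and Lemma~\ref{lem:dense}.
\end{enumerate}

\emph{Step 3: The operations.} We label the map $B_j\otimes[A_j,\wX]\to X$ that sends $(\beta,\xi)$ to $\beta\cdot\bar\xi$. On the subobject where $\beta\in A_j$ or $\xi\in[A_j,X_0]$, this map lifts to $\wX$ by evaluation and by the operation of $X_0$. There we use the induced labelling. We declare every other element $(\beta,\xi)$ not to be old and put
\begin{equation}\label{eq:label}
\Lambda(\beta,\xi)=\{(\beta,\bar\xi)\}\cup\{(\gamma,\beta\cdot h)\mid(\gamma,h)\in\Lambda(\xi)\}.
\end{equation}
These are decompositions because $X$ is an algebra, and (L2) holds by (c).

For every $(\beta,\xi)$, the set $\Lambda(\beta,\xi)$ contains $(\gamma,\beta\cdot h)$ for all $(\gamma,h)\in\Lambda(\xi)$. For $\beta\in A_j$ this is the definition of $\Lambda(\xi)$ at the point $(\beta,\id)$, and for $\xi\in[A_j,X_0]$ it follows from (d). It also contains $(\beta,\bar\xi)$ whenever $\beta$ is generic. Together with (b), these inclusions give (L3).

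The labelling defines operations on $\wX$ that extend evaluation, lie over those of $X$, and restrict to those of $X_0$. They have the following property.
\begin{itemize}
\item[$(\star)$] Let $\beta$ be generic and $\xi\in[Z\otimes A_\beta,\wX]$. Then $(\beta,\bar\xi)\in\Lambda(\beta\cdot\xi)$. The members of $\Lambda(\beta\cdot\xi)$ whose symbol has support disjoint from that of $\beta$ are exactly the $(\gamma,\beta\cdot h)$ with $(\gamma,h)\in\Lambda(\xi)$.
\end{itemize}
For $Z=\one$ this is \eqref{eq:label} if $\xi\notin[A_\beta,X_0]$. Otherwise it follows from (d) and from (C2) for $X_0$. The general case follows by evaluating at the dominant points of $Z$ and using (a).

\emph{Step 4: The algebra axiom.} The assignments $\beta\cdot(\gamma\cdot\xi)$ and $\gamma\cdot(\beta\cdot\xi)$ are two maps $B_j\otimes B_k\otimes[A_j\otimes A_k,\wX]\to\wX$ over $X$. We must show that they induce the same labelling. They agree if $\beta$ or $\gamma$ is not generic, or if $\xi$ takes values in $X_0$. In the remaining case, $\xi(p)\notin[A_\gamma,X_0]$ for some dominant point $p$ of $A_\beta$. So $\gamma\cdot\xi\notin[A_\beta,X_0]$, and $\beta\cdot(\gamma\cdot\xi)$ is not old. By (c) and $(\star)$,
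\[
\Lambda(\gamma\cdot\xi)=\{(\gamma,\bar\xi)\}\cup\{(\delta,\gamma\cdot h)\mid(\delta,h)\in\Lambda(\xi)\}.
\]
Now \eqref{eq:label} gives
\[
\Lambda(\beta\cdot(\gamma\cdot\xi))=\{(\beta,\gamma\cdot\bar\xi),(\gamma,\beta\cdot\bar\xi)\}\cup\{(\delta,\beta\cdot(\gamma\cdot h))\mid(\delta,h)\in\Lambda(\xi)\}.
\]
This is symmetric in $\beta$ and $\gamma$. Hence $\wX$ is an algebra.

\emph{Step 5: Conclusion.} The inclusion $Y\subseteq\wX$ extends to a homomorphism $\sigma\colon X\to\wX$, which is a section of $\wX\to X$. In particular $i$ is a monomorphism. If $(\beta,f)$ is a decomposition of $x$, then $\sigma x=\beta\cdot\sigma f$, and so $(\beta,f)\in\Lambda(\sigma x)$ by $(\star)$. Thus $\Lambda(\sigma x)$ is the set of all decompositions of $x$. Since a symbol occurs in it at most once, $X$ satisfies (C1). Condition (C2) follows from $(\star)$, part (ii) from (L1), and part (iii) from (L1) and (L2).
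\end{proof}

To prove the last two parts we build $X$ from $Y$ in stages. Call a subobject $W$ of an algebra $X$ \emph{closed} if $s_\beta(f)\in[B_\beta,W]$ for every decomposition $(\beta,f)$ of an element of $W$. In particular, $f$ then lies in $[A_\beta,W]$. Unions of closed subobjects are closed. If $W$ is closed, then $[Z,W]$ is closed in $[Z,X]$, as one checks at dominant points. Let $W^j$ be the union of $W$ and the image of $B_j\otimes[A_j,W]\to X$.

\begin{lemma}\label{lem:cells}
Let $X\in\cN$, and let $W\subseteq X$ be closed. Suppose that no element outside $W$ has a clash. Then $W^j$ is closed, and $W\to W^j$ is a trivial cofibration.
\end{lemma}
\begin{proof}
Write $A=A_j$ and $B=B_j$. Let $(\gamma,g)$ be a decomposition of an element of $W^j$ outside $W$. This element equals $\beta\cdot f$ with $\beta\in B$ generic and $f\in[A,W]$. If $\gamma=\beta$, then $g=f$, and $s_\gamma(g)$ takes values in $W^j$. Otherwise $f=\gamma\cdot h$ and $g=\beta\cdot h$ by (C2). Since $[A,W]$ is closed, $s_\gamma(h)$ takes values in $[A,W]$. So $s_\gamma(g)=\beta\cdot s_\gamma(h)$ takes values in $W^j$. Thus $W^j$ is closed.

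For $k\geq1$, iterating the operation gives a $\Sigma_k$-invariant map
\[
B^{\otimes k}\otimes[A^{\otimes k},X]\to X,\qquad(\beta_1,\dots,\beta_k,h)\mapsto\beta_1\cdots\beta_k\cdot h.
\]
For a subobject $H\subseteq[A^{\otimes k},X]$ let $B^k\cdot H$ be the image of $B^{\otimes k}\otimes H$. For an element $h$ let $B^k\cdot h$ be defined using the subobject generated by $h$. Applying closedness $k$ times gives
\begin{equation}\label{eq:sat}
\beta_1\cdots\beta_k\cdot h\in W\text{ with all }\beta_l\text{ generic}\quad\Longrightarrow\quad B^k\cdot h\subseteq W.
\end{equation}
Let $\partial B^k\subseteq B^{\otimes k}$ consist of the tuples with an entry in $A$. This inclusion is the $k$-fold pushout product of $j$. Let $C_k\subseteq[A^{\otimes k},X]$ be the largest subobject such that $\partial B^k\otimes C_k$ is mapped into $W$. Then $C_1=[A,W]$, and $B^k\cdot C_k\subseteq W^j$ for all $k$.

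For $x\notin W$ let $R(x)$ be the set of generic $\beta\in B$ such that $x=\beta\cdot f$ for some $f\in[A,W]$. The members of $R(x)$ have pairwise disjoint supports. We claim:
\begin{itemize}
\item[$(\dagger)$] Distinct generic symbols $\beta_1,\dots,\beta_k\in B$ lie in $R(x)$ if and only if $x=\beta_1\cdots\beta_k\cdot h$ for some $h\in C_k$. The element $h$ is then unique.
\end{itemize}
The condition is clearly sufficient. Conversely, (C2) in the algebras $[A^{\otimes l},X]$ produces $h$ by induction, and (C1) shows that it is unique. For each $l$, applying all the symbols except $\beta_l$ to $h$ gives an element of $[A,W]$. Now \eqref{eq:sat} for the closed subobject $[A,W]$ of $[A,X]$ shows that $h\in C_k$.

Let $C_k^w\subseteq C_k$ consist of the elements whose support has weight at most $w$. This is a subobject because restriction does not increase the weight. Put
\[
W_w=W\cup\bigcup_{k\geq1}B^k\cdot C_k^w,
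\]
so that $W_{-1}=W$ and $\bigcup_wW_w=W^j$. Fix $w\geq0$, and let $C_k'\subseteq C_k^w$ consist of the $h$ with $B^k\cdot h\subseteq W_{w-1}$. We claim that $W_{w-1}\to W_w$ is a cobase change of
\begin{equation}\label{eq:cell}
\coprod_{k\geq1}\bigl(\partial B^k\otimes C_k^w\cup B^{\otimes k}\otimes C_k'\bigr)/\Sigma_k\longrightarrow\coprod_{k\geq1}\bigl(B^{\otimes k}\otimes C_k^w\bigr)/\Sigma_k.
\end{equation}
The source maps into $W_{w-1}$, and the target covers the rest of $W_w$. So it suffices to consider $x=\beta_1\cdots\beta_k\cdot h$ with all $\beta_l$ generic and $h\in C_k^w\smallsetminus C_k'$, and to show that $x\notin W_{w-1}$ and that $x$ determines $k$ and the orbit of $(\beta_1,\dots,\beta_k,h)$. Note that the support of $h$ has weight exactly $w$.

By \eqref{eq:sat} we have $x\notin W$. Suppose that $R(x)$ contains a symbol $\gamma$ other than the $\beta_l$. Then $(\dagger)$ and (C1) give $h=\gamma\cdot h'$ with $h'\in C_{k+1}$. The support of $\gamma$ is nonempty, so $h'\in C_{k+1}^{w-1}$. This implies $B^k\cdot h\subseteq B^{k+1}\cdot h'\subseteq W_{w-1}$, a contradiction. Hence $R(x)=\{\beta_1,\dots,\beta_k\}$, and $x$ determines the orbit by $(\dagger)$. If $x=\gamma_1\cdots\gamma_r\cdot h''$ with $h''\in C_r$, then the $\gamma_l$ are generic and belong to $R(x)$. So the support of $h''$ contains that of $h$ and has weight at least $w$. Hence $x\notin W_{w-1}$, which proves the claim.

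Before taking orbits, each summand of \eqref{eq:cell} is a trivial cofibration $U\to U'$, by the pushout product axiom. The group $\Sigma_k$ acts freely on the elements of $U'$ outside $U$, since generic symbols have nonempty support. So $U'$ is levelwise obtained from $U$ by attaching free $\Sigma_k$-cells. It follows that $U/\Sigma_k\to U'/\Sigma_k$ is levelwise a homotopy cobase change of the map of homotopy orbits $U_{h\Sigma_k}\to U'_{h\Sigma_k}$. The latter is a trivial cofibration in $\cQ$. Thus \eqref{eq:cell} is a trivial cofibration, and so is $W\to W^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}(iv) and (v)]
By (ii), $Y$ is closed in $X$. Starting from $Y$, we replace $W$ by $W^j$ as long as some $j$ makes it larger, and we take unions at limit stages. The process ends at a subalgebra containing $Y$, and this is $X$ by the universal property. So (iv) follows from (iii) and Lemma~\ref{lem:cells}.

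Now let $X_0=\emptyset$. Call $x$ \emph{accessible} if no infinite $\prec$-descending chain starts at $x$. The elements of $Y$ have no predecessors, and the predecessors of an element of a closed subobject lie in that subobject. It suffices to show that if $W$ is closed and its elements are accessible, then so is $\beta\cdot f$ for every $\beta\in B_j$ and $f\in[A_j,W]$.

By \eqref{eq:J} we can fix a vertex $a$ of $A_j$. We write $a$ for its degeneracies too, and argue by $\prec$-induction on $f(a)\in W$. Let $x'\prec\beta\cdot f$. Thus $\varphi^*\beta\cdot\varphi^*f=\gamma\cdot g$ with $\gamma$ generic, and $x'=g(p)$. If $\varphi^*\beta$ is not generic or is equal to $\gamma$, then $x'\in W$. Otherwise (iii) and (C2) give $\varphi^*f=\gamma\cdot h$ and $g=\varphi^*\beta\cdot h$. Then $x'=\beta'\cdot h(p)$ for some $\beta'\in B_j$, and $h(p)\in[A_j,W]$ by closedness. The element $h(p)(a)$ is a value of $h(a)$, and $\gamma\cdot h(a)$ is a restriction of $f(a)$. So $h(p)(a)\prec f(a)$, and $x'$ is accessible by induction.
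\end{proof}

\section{The proper model structure}\label{sec:model}
We now let $J$ consist of $j_0\colon\one\to V$ and the maps
\begin{equation}\label{eq:choice}
y(T)\sqcup(m\otimes A)\to y(T)\sqcup(m\otimes B).
\end{equation}
Here $T$ runs through a skeleton of $\cE$, and $A\to B$ runs through a set of generating trivial cofibrations of $\cQ$. Condition \eqref{eq:J} holds because $m(\emptyset)=\emptyset$. Tensoring with $m$ plays the role that the restriction to positive levels plays in \cite{NS}. Every algebra $X$ has a natural homomorphism
\[
\eta_X\colon X=[\one,X]\xrightarrow{s_{j_0}}[V,X]\to[m,X].
\]

\begin{lemma}\label{lem:eta}
The map $\eta_X$ is a weak equivalence in $\cQ$. If $X\neq\emptyset$, then $[m,X]$ is fibrant in $\cQ$.
\end{lemma}
\begin{proof}
If $X$ is empty, then so is $[m,X]$. Otherwise there is a map $y(T)\to X$ for some $T$. The operations for \eqref{eq:choice} then show that every map $m\otimes A\to X$ extends to $m\otimes B$. So $Y=[m,X]$ is fibrant.

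For any algebra $X'$, the adjoint $\alpha_{X'}\colon m\otimes X'\to X'$ of $\eta_{X'}$ is a weak equivalence. Indeed, it is the composite of $m\otimes X'\to V\otimes X'$ and a retraction of $X'\to V\otimes X'$. Since $m$ is weakly equivalent to $\one$, the functor $m\otimes-$ is a left Quillen equivalence. So it preserves and reflects weak equivalences, and the counit $\ev_Y\colon m\otimes[m,Y]\to Y$ is a weak equivalence. From $\alpha_Y=\ev_Y\circ(m\otimes\eta_Y)$ we conclude that $\eta_Y$ is a weak equivalence. The map $[m,\eta_X]$ differs from $\eta_Y$ by the symmetry of $[m\otimes m,X]$, so it is one as well. Now consider
\[
m\otimes X\xrightarrow{m\otimes\eta_X}m\otimes Y\xrightarrow{\ev_X}X\xrightarrow{\eta_X}Y.
\]
The first two maps compose to $\alpha_X$, and the last two compose to $\ev_Y\circ(m\otimes[m,\eta_X])$. The two out of six property finishes the proof.
\end{proof}

We will twice use Quillen's path object argument \cite[Sections 2.5 and 2.6]{BM}. Consider a right adjoint from a locally presentable category to a combinatorial model category, and let it create weak equivalences and fibrations. If its source has a fibrant replacement functor and functorial path objects for fibrant objects, then one obtains a combinatorial model structure. It is generated by the images of the generating (trivial) cofibrations under the left adjoint.

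\begin{proposition}\label{prop:N}
The forgetful functor to $\cQ$ creates a combinatorial, left proper symmetric monoidal model structure on $\cN$ with cofibrant unit, and $F$ is a left Quillen equivalence. If $X\to Y$ is a fibration and $Y'\to Y$ is a weak equivalence in $\cN$, and if $X$, $Y$ and $Y'$ are nonempty, then $X\times_YY'\to X$ is a weak equivalence.
\end{proposition}
\begin{proof}
The coproduct of $X$ and $FI$ in $\cN$ is $X\langle X\sqcup I\rangle$. It is nonempty, and the map from $X$ to it is a weak equivalence by Proposition~\ref{prop:Q} and Theorem~\ref{thm:free}. Composing with $\eta$ gives a fibrant replacement functor. The cotensor with $\Delta^1$ gives path objects. So the model structure exists. The pushout product axiom can be checked on generators, where it holds because $F$ is strong monoidal. The unit $F\one$ is cofibrant. The adjunction unit $Z\to FZ$ is a weak equivalence by Theorem~\ref{thm:free}, so $F$ is a left Quillen equivalence.

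For left properness, let $X_0\to X$ be a cofibration and $u\colon X_0\to X_0'$ a weak equivalence. In $\cQ$, factor $X_0\to X$ as a monomorphism $X_0\to Y$ followed by a weak equivalence. By Theorem~\ref{thm:free}, $X_0\langle Y\rangle\to X$ is a weak equivalence between cofibrant objects of $X_0/\cN$. So it remains a weak equivalence after cobase change along $u$, and we may replace $X$ by $X_0\langle Y\rangle$. The cobase change of $u$ is then $X_0\langle Y\rangle\to X_0'\langle Y'\rangle$, where $Y'=Y\sqcup_{X_0}X_0'$ is formed in $\cQ$. The map $Y\to Y'$ is a weak equivalence since $\cQ$ is left proper, and Theorem~\ref{thm:free} applies once more.

For the last claim, apply $[m,-]$ to the pullback square. By Lemma~\ref{lem:eta}, the result is the pullback in $\cQ$ of a weak equivalence between fibrant objects along a fibration. Such a pullback is a weak equivalence \cite[Proposition 13.1.2]{Hir}. The claim follows since $\eta$ is a natural weak equivalence.
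\end{proof}

\subsection{Objects between an ideal and a monoid}
The empty algebra is excluded in the last part of Proposition~\ref{prop:N}. We remove it with a generalization of the smash product of pointed objects.

Let $\cK$ be a combinatorial symmetric monoidal model category with cofibrant unit, and let $\Omega$ be a commutative monoid in $\cK$. An \emph{ideal} is a map of $\Omega$-modules $\Theta\to\Omega$ such that the two resulting multiplications $\Theta\otimes\Theta\to\Theta$ agree. This is the commutative form of Smith's notion \cite{Hov14}. Let $\cK(\Theta,\Omega)$ be the category of factorizations $\Theta\to X\to\Omega$, with the combinatorial model structure created in $\cK$. Every object over $\Omega$ acts on $\Theta$. We define $X\wedge Y$ as the pushout of
\begin{equation}\label{eq:smash}
X\otimes Y\longleftarrow(\Theta\otimes Y)\sqcup(X\otimes\Theta)\longrightarrow\Theta.
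\end{equation}

\begin{lemma}\label{lem:ideal}
With this product, $\cK(\Theta,\Omega)$ is a symmetric monoidal model category with cofibrant unit. The functor $-\sqcup\Theta\colon\cK/\Omega\to\cK(\Theta,\Omega)$ is strong symmetric monoidal and left Quillen.
\end{lemma}
\begin{proof}
The category $\cK/\Omega$ is a symmetric monoidal model category, and $\cK(\Theta,\Omega)$ is the category of algebras for the monad $-\sqcup\Theta$ on it. The actions on $\Theta$ give maps $(X\sqcup\Theta)\otimes(Y\sqcup\Theta)\to(X\otimes Y)\sqcup\Theta$. By the module axioms and the ideal condition, these make the monad symmetric monoidal. The algebras for such a monad form a closed symmetric monoidal category, and the free functor is strong symmetric monoidal \cite{Koc,Sea}. In the present case their tensor product is \eqref{eq:smash}. The generating (trivial) cofibrations are images under the free functor, so the pushout product axiom is inherited from $\cK/\Omega$. The unit is the image of a cofibrant object.
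\end{proof}

\begin{corollary}\label{cor:between}
Let $\Theta\to\Omega$ be an ideal in $\cN$, and let $F(*)\to\Omega$ be a map of commutative monoids. Assume that $\Theta$ is nonempty and that $\emptyset\to\Theta$ and $\Omega\to*$ are weak equivalences. Then $\cN(\Theta,\Omega)$ is left and right proper, and
\[
\Phi\colon\cQ\to\cN(\Theta,\Omega),\qquad Z\mapsto FZ\sqcup\Theta,
\]
is a strong symmetric monoidal left Quillen equivalence.
\end{corollary}
\begin{proof}
Pushouts and pullbacks are formed in $\cN$, and all objects are nonempty. So properness follows from Proposition~\ref{prop:N}. The functor $\Phi$ is the composite of the strong symmetric monoidal left Quillen functors $\cQ=\cQ/*\to\cN/\Omega\to\cN(\Theta,\Omega)$. The second is a Quillen equivalence, since $X\to X\sqcup\Theta$ is a weak equivalence for cofibrant $X$ by left properness.

A fibrant $X\in\cN$ receives a map from $I$ and is therefore nonempty. So $X\times\Omega\to X$ is a weak equivalence by Proposition~\ref{prop:N}. Hence the forgetful functor $\cN/\Omega\to\cN$ is a left Quillen equivalence. Its composite with $\cQ\to\cN/\Omega$ is $F$, and we conclude by two out of three.
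\end{proof}

The subobject $I\subseteq*$ is an ideal in $\cQ$. So $\Theta=FI\to\Omega=F(*)$ is an ideal in $\cN$. It satisfies the hypotheses of Corollary~\ref{cor:between} by Proposition~\ref{prop:Q} and Theorem~\ref{thm:free}. We put
\[
\cM=\cN(FI,F(*)).
\]

\begin{proposition}\label{prop:cofibrant}
Every object of $\cM$ is cofibrant.
\end{proposition}
\begin{proof}
Let $\Theta\to X\to\Omega$ be an object of $\cM$. By Theorem~\ref{thm:free}, the algebra $\Omega=\emptyset\langle*\rangle$ has no clashes, and $\prec$ is well-founded on it. Homomorphisms preserve decompositions and $\prec$, so the same is true of $X$.

The universal properties also give $\Omega=\Theta\langle\Theta\sqcup_I*\rangle$. So $\Theta$ is a closed subobject of $\Omega$, and in particular a subobject of $X$. It is closed in $X$ too. Indeed, suppose that $x\in\Theta$ has a decomposition $(\beta,f)$ in $X$. Mapping to $\Omega$ shows that $x=\beta\cdot f_0$ with $f_0\in[A_\beta,\Theta]$, and $f=f_0$ by (C1).

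It suffices to find a section in $\cM$ of any trivial fibration $X'\to X$. Consider the pairs $(W,\sigma)$, where $W\subseteq X$ is closed and contains $\Theta$, and $\sigma\colon W\to X'$ is a section over $W$ in $\cQ$ extending the structure map of $X'$. We require that
\begin{equation}\label{eq:partial}
\sigma(x)=\beta\cdot\sigma f\qquad\text{for every decomposition $(\beta,f)$ of an element $x\in W$.}
\end{equation}
There is such a pair with $W=\Theta$. By Zorn's lemma there is a maximal one.

We try to extend $\sigma$ to the closed subobject $W^j$ by $\sigma(\beta\cdot f)=\beta\cdot\sigma f$, for $\beta\in B_j$ and $f\in[A_j,W]$. This agrees with $\sigma$ whenever $\beta\cdot f\in W$. Suppose that $\beta\cdot f\notin W$ has a second decomposition $(\gamma,g)$. Then $f=\gamma\cdot h$ and $g=\beta\cdot h$, where $h$ takes values in $W$. Evaluating at dominant points gives $\sigma f=\gamma\cdot\sigma h$, and hence
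\[
\beta\cdot\sigma f=\gamma\cdot(\beta\cdot\sigma h).
\]
If $g$ takes values in $W$, then likewise $\sigma g=\beta\cdot\sigma h$. So the extension is well defined. For arbitrary $g$, the extension satisfies $\sigma g=\beta\cdot\sigma h$ by its definition, and the displayed equation gives \eqref{eq:partial}. By maximality $W^j=W$ for all $j$, so $W$ is a subalgebra.

Suppose that $W\neq X$, and choose $x$ that is $\prec$-minimal among the elements outside $W$. If a restriction of $x$ has a decomposition $(\gamma,g)$, then all values of $g$ lie in $W$, and so this restriction lies in $W$. Let $W'$ be the union of $W$ and all restrictions of $x$. No element of $W'$ outside $W$ has a decomposition. Hence $W'$ is closed, and \eqref{eq:partial} imposes no new condition on it. Since $X'\to X$ is a trivial fibration in $\cQ$, the section extends to $W'$. This contradicts maximality. So $W=X$, and $\sigma$ is a homomorphism by \eqref{eq:partial}.
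\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Combine Lemma~\ref{lem:ideal}, Corollary~\ref{cor:between} and Proposition~\ref{prop:cofibrant}.
\end{proof}

\subsection{Functoriality}
The next result strengthens \cite[Theorem 2.8]{NS} in the same way.

\begin{theorem}\label{thm:functor}
Every symmetric monoidal left adjoint $G\colon\cC\to\cC'$ between presentably symmetric monoidal $\infty$-categories is represented by a simplicial, strong symmetric monoidal left Quillen functor between model categories as in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
By \cite[Lemma 2.7]{NS}, $G$ is a localization of $g_!\colon\cP(\cA)\to\cP(\cA')$ for a symmetric monoidal functor $g$ between small $\infty$-categories. The inverse in (R3) is given by a functor from $\Gamma$-objects in relative categories satisfying the Segal condition to permutative relative categories \cite[Theorem 1.1]{Ara25}. We represent $g$ by a map of such $\Gamma$-objects and apply this functor. So we may assume that $g\colon\cD_0\to\cD_1$ is a strict functor of permutative categories.

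Let $\cD_0'$ be its Grothendieck construction. This category contains $\cD_0$ and $\cD_1$. For $c\in\cD_0$ and $c'\in\cD_1$ it has $\cD_0'(c,c')=\cD_1(gc,c')$ and $\cD_0'(c',c)=\emptyset$, and we put $c\otimes c'=gc\otimes c'$. It reflects onto $\cD_1$ by a symmetric monoidal functor extending $g$. We may therefore use $\cD_0$ for $\cC$ and $\cD_0'$ for $\cC'$ in Lemma~\ref{lem:D}.

The resulting inclusion $i\colon\cE\to\cE'$ is a sieve, so $i_!\colon\cQ\to\cQ'$ is the extension by the empty set. It is strong symmetric monoidal, preserves monomorphisms and weak equivalences, and represents $G$. Choose the generating trivial cofibrations of $\cQ'$ to include the images of those of $\cQ$. Then $i_!J\subseteq J'$.

Since $i^*[i_!Z,X]\cong[Z,i^*X]$, restriction defines a right Quillen functor $\cN'\to\cN$ that preserves multilinear maps. Its left adjoint $H$ is therefore oplax symmetric monoidal, and $HF\cong F'i_!$ compatibly with the monoidal structures. Every algebra is a colimit of free algebras, so $H$ is strong symmetric monoidal.

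The inclusions $i_!(*)\subseteq*$ and $i_!I\subseteq I'$ give a map $H\Omega\to\Omega'$ of commutative monoids and a compatible map $H\Theta\to\Theta'$ of modules. Hence $X\mapsto HX\sqcup_{H\Theta}\Theta'$ is a left Quillen functor $\cM\to\cM'$. It is oplax symmetric monoidal by \eqref{eq:smash}. The structure maps are invertible on objects of the form $X\sqcup\Theta$, and these generate $\cM$ under colimits. So the functor is strong symmetric monoidal. Its composite with $\Phi$ is $\Phi'i_!$, so it is simplicial and represents $G$.
\end{proof}

\section{Models with fibrant objects}\label{sec:fibrant}
The obstruction to fibrancy comes from the fact that tensoring with the initial object gives the initial object on the nose.

\begin{lemma}\label{lem:obstruction}
Let $\cK$ be a symmetric monoidal model category whose initial object $\emptyset$ is fibrant. Suppose that each of $p_1,p_2\in\cK_\infty$ is the coequalizer of a pair of morphisms with target the initial object. Then there is a morphism from $p_1\otimes p_2$ to the initial object of $\cK_\infty$.
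\end{lemma}
\begin{proof}
Since $\emptyset$ is fibrant, the pairs are represented by maps $u_i,v_i\colon c_i\to\emptyset$ in $\cK$ with $c_i$ cofibrant. Then $p_i$ is represented by the cofibrant object $\emptyset\sqcup_{c_i\sqcup c_i}\mathrm{Cyl}(c_i)$. This object maps to the strict coequalizer $q_i$ of $u_i$ and $v_i$.

The objects $\emptyset\otimes c_2$, $c_1\otimes\emptyset$ and $\emptyset\otimes\emptyset$ are initial. Under these identifications,
\[
u_1\otimes c_2=u_1\otimes u_2=c_1\otimes u_2=v_1\otimes u_2=v_1\otimes c_2.
\]
Hence $q_1\otimes c_2$ is initial. So is $q_1\otimes q_2$, as it is a coequalizer of two maps $q_1\otimes c_2\to q_1\otimes\emptyset$. The map $p_1\otimes p_2\to q_1\otimes q_2$ gives the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibrant}(i)]
Let $L_1$ and $L_2$ be copies of $\Delta^1$, and put
\[
\Omega=\{1\}\sqcup L_1\sqcup L_2\sqcup(L_1\times L_2)\sqcup\{\infty\},\qquad
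\Theta=\partial L_1\sqcup\partial L_2\sqcup\partial(L_1\times L_2)\sqcup\{\infty\}.
\]
Make $\Omega$ a commutative monoid in $\sset$ with unit $1$. The product of $a\in L_1$ and $b\in L_2$ is $(a,b)$, and all other products of non-units are $\infty$. Then $\Theta\subseteq\Omega$ is an ideal. By Lemma~\ref{lem:ideal}, $\sset(\Theta,\Omega)$ represents a presentably symmetric monoidal $\infty$-category $\cC$.

The five components of $\Omega$ are contractible. So the underlying $\infty$-category of $\cC$ is the product, over these components, of the $\infty$-categories of spaces under the corresponding part of $\Theta$. Let $p_i=\Theta\cup L_i$. This object is initial in all factors but one, and there it is $S^0\to\Delta^1$. In spaces under $S^0$, this is the coequalizer of the two retractions $S^0\sqcup*\to S^0$. So $p_1$ and $p_2$ are coequalizers as in Lemma~\ref{lem:obstruction}.

Both are cofibrant, and \eqref{eq:smash} gives $p_1\wedge p_2=\Theta\cup(L_1\times L_2)$. A morphism in $\cC$ from this object to the initial object would give a homotopy retraction of the square onto its boundary. There is none, and Lemma~\ref{lem:obstruction} proves the claim.
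\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibrant}(ii)]
If $\cC$ is pointed, then $\emptyset\to*$ is a weak equivalence. So Corollary~\ref{cor:between} applies to $\Theta=\Omega=*$. It shows that $\cN_*=\cN(*,*)$ is a proper symmetric monoidal model category that represents $\cC$ by way of $\Phi\colon\cQ\to\cN_*$.

The functor $[m,-]\colon\cN_*\to\cQ$ has the left adjoint $\Phi(m\otimes-)$. It commutes with simplicial cotensors, and it takes only fibrant values by Lemma~\ref{lem:eta}. By the path object argument, it creates a simplicial combinatorial model structure $\cN_*^+$ in which every object is fibrant. In particular, $\cN_*^+$ is right proper. By Lemma~\ref{lem:eta} it has the same weak equivalences as $\cN_*$. Its cofibrations are cofibrations in $\cN_*$, so it is left proper.

The pushout product of $\Phi(m\otimes i)$ and $\Phi(m\otimes i')$ is $\Phi(m\otimes(m\otimes(i\mathbin{\square}i')))$. This proves the pushout product axiom on generators. The unit and all cofibrant objects of $\cN_*^+$ are cofibrant in $\cN_*$, which gives the unit axiom. The inclusion of these objects into the cofibrant objects of $\cN_*$ is symmetric monoidal. It induces an equivalence after inverting the weak equivalences, with inverse given by cofibrant replacement in $\cN_*^+$. Hence $\cN_*^+$ represents $\cC$.
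\end{proof}

\end{document}
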